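\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,a4wide}
\usepackage{hyperref}

\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{{\sf d}}
\newcommand{\Ht}{{\rm H}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CD}{{\sf CD}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\MCP}{{\sf MCP}}
\newcommand{\vare}{\varepsilon}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Rectifiability via the heat kernel]{Rectifiability of Metric-Measure Spaces with Lower Ricci Curvature Bounds via the Heat Kernel}
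\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mondino and Naber that an $\RCD^*(K,N)$-space is rectifiable by $(1+\vare)$-biLipschitz charts, and has at almost every point a unique measured tangent, which is euclidean of dimension at most $N$. The proof rests on a first order Taylor formula in which the displacement vector is replaced by the logarithmic gradient of the heat kernel. The formula follows from the reverse Poincar\'e inequality by expanding a square. We use no splitting theorem, no Hessians and no compactness theorem for sequences of spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cheeger and Colding \cite{CC97,CC00} showed that Gromov-Hausdorff limits of manifolds with Ricci curvature bounded below are rectifiable. Such limits belong to a class of metric measure spaces that can be defined without reference to any smooth approximation. One imposes the curvature-dimension condition of Lott-Villani \cite{LV} and Sturm \cite{St06}, in the reduced form $\CD^*(K,N)$ of Bacher-Sturm \cite{BS}, and following \cite{AGS,G15} one asks that the Sobolev space $W^{1,2}$ be Hilbert. These are the $\RCD^*(K,N)$-spaces, see also \cite{AGMR,EKS}.

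Rectifiability for the whole class was proved by Mondino and Naber \cite{MN}. They start from the existence of one euclidean tangent at almost every point, which Gigli-Mondino-Rajala \cite{GMR} had deduced from Gigli's splitting theorem \cite{G13}. They carry this information to all smaller scales by estimating the gradient of the excess function and proving a new almost splitting theorem. The shortest proof we know of is due to Bru\`e-Pasqualetto-Semola \cite{BPS}. It has the same starting point, and replaces the excess by harmonic $\delta$-splitting maps. To handle these it relies on Gigli's second order calculus \cite{G18} and on the Ambrosio-Honda theory of Sobolev functions on converging spaces \cite{AH}. There are also recent rectifiability theorems for $\CD$ and $\MCP$ spaces, by Magnabosco-Mondino-Rossi \cite{MMR} and Li \cite{Li}. They assume either uniqueness of tangents or a non-collapsing condition, so they do not contain the result of \cite{MN}.

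Our purpose is to derive that result directly from standard estimates on the heat flow of the given space. Throughout, the measure has full support and the space is not a single point.

\begin{theorem}[Rectifiability, \cite{MN}]\label{thm:rect}
Let $(X,\sfd,\mm)$ be an $\RCD^*(K,N)$-space with $K\in\R$ and $1<N<\infty$, and let $\vare>0$. Then there are compact sets $R_j\subset X$, $j\in\N$, such that $\mm(X\setminus\bigcup_jR_j)=0$ and each $R_j$ is $(1+\vare)$-biLipschitz to a compact subset of $\R^{k_j}$, where $1\le k_j\le N$.
\end{theorem}

The same charts identify the tangents, including their measures.

\begin{corollary}[Uniqueness of tangents, \cite{MN}]\label{cor:tan}
In the same setting, for $\mm$-a.e.\ $x\in X$ there is an integer $1\le k_x\le N$ such that the only measured tangent of $X$ at $x$ is $\R^{k_x}$, with the euclidean distance and the normalized Lebesgue measure.
\end{corollary}

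Besides first order calculus, we use four facts about $\RCD^*(K,N)$-spaces: volume doubling, the Poincar\'e inequality, Gaussian bounds on the heat kernel, and the reverse Poincar\'e inequality for the heat flow. They are stated in Section \ref{sec:prel}. We do not use any statement of \cite{MN}, nor the results of \cite{AH,G13,G18,GMR}. In particular the existence of euclidean tangents is a conclusion of the proof and not an ingredient. The quantitative tools developed in \cite{MN} (excess estimates, almost splitting, $\vare$-regularity) are bypassed, and we do not reprove them.

\subsection{Outline of Paper and Proof}

As in \cite{MN}, let $A_k$ be the set of points at which $\R^k$ is a measured tangent and no tangent splits off $\R^{k+1}$. Both statements above are contained in the following one.

\begin{theorem}[Structure of the strata, \cite{MN}]\label{thm:Ak}
Let $(X,\sfd,\mm)$ be an $\RCD^*(K,N)$-space with $K\in\R$ and $1<N<\infty$. The sets $A_k$, $1\le k\le N$, are $\mm$-measurable and cover $\mm$-almost all of $X$. Moreover:
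\begin{enumerate}
\item at $\mm$-a.e.\ point of $A_k$ the only measured tangent is $\R^k$;
\item for every $\vare>0$, $\mm$-almost all of $A_k$ is covered by countably many compact sets which are $(1+\vare)$-biLipschitz to subsets of $\R^k$.
\end{enumerate}
\end{theorem}

Write $p_t^x$ for the heat kernel with pole $x$. In $\R^n$ we have $2t\nabla\log p^x_t(y)=x-y$, so Taylor's formula for a smooth function $u$ can be written as
\begin{equation}\label{eq:taylorintro}
u-u(x)+2t\,\langle\nabla u,\nabla\log p_t^x\rangle=o(\sqrt t)\qquad\text{at distance $O(\sqrt t)$ from $x$.}
\end{equation}
This makes sense on $X$. In Section \ref{sec:taylor} we show that it holds there in mean square, at almost every $x$. We square the left hand side and integrate against the heat kernel. Up to $O(t^2)$, the three resulting terms are at most $2$, $-4$ and $2$ times $t\int|\nabla u|^2$, and they cancel.

In Section \ref{sec:charts} we choose, for almost every $x$, a map $v:X\to\R^k$ with $v(x)=0$ whose gradients form an almost orthonormal basis at most points near $x$. In Section \ref{sec:dist} we consider the function
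\[
|v|^2+4t\log p_t^x .
\]
By \eqref{eq:taylorintro} its derivative along each $\nabla v_i$ is small, so it is almost constant at scale $\sqrt t$. But $-4t\log p_t^x$ is close to $\sfd(x,\cdot)^2$ plus a constant, by the Gaussian bounds. It follows that $|v(y)|/\sfd(x,y)\to1$ as $y\to x$. In Section \ref{sec:main} this limit gives the biLipschitz pieces at once, and one integration by parts shows that the tangent measure is Lebesgue.

Several ideas come from elsewhere. The reverse Poincar\'e inequality belongs to Bakry-\'Emery theory \cite[Section 4.7]{BGL}. Its dual form, a bound on the Fisher information of the heat kernel (Lemma \ref{lem:fisher}), is known in smooth settings \cite{BBBC,Bam1,BB,CK}; in the language of Chow-Koirala \cite{CK}, formula \eqref{eq:taylorintro} expresses near equality in the Cram\'er-Rao bound. Taking maximal independent families of functions as charts is Cheeger's method \cite{Ch}. Reading the distance from $\log p_t$ goes back to Varadhan \cite{Var}, and functions of the form $|v|^2+4t\log p_t$ occur in Bamler's work on Ricci flow \cite{Bam2}. The decomposition in Section \ref{ss:rect} is a standard one, compare Kirchheim \cite{Kir}. Related in spirit are the rigidity theorem of Carron-Tewodrose \cite{CT} for spaces with an exactly euclidean heat kernel, and the heat kernel embeddings of \cite{AHPT,HS}, whose analysis takes the theorem of \cite{MN} as an input. What we believe to be new is Theorem \ref{thm:taylor} and its use to prove rectifiability.

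\section{Preliminaries and notation}\label{sec:prel}

From now on $(X,\sfd,\mm)$ is an $\RCD^*(K,N)$-space with $1<N<\infty$. In particular $(X,\sfd)$ is complete and separable, and $\mm$ is the completion of a Borel measure which is finite on bounded sets. Lowering $K$ preserves the condition, so we assume $K\le0$. Balls are open, $f_B=\fint_Bf\dd\mm$ is the mean of $f$ on $B$, and $\|A\|$ is the operator norm of a matrix $A$.

\subsection{Measured tangents}\label{ss:tan}

For $x\in X$ and $r>0$ let $\mm^x_r$ be the multiple of $\mm$ for which $\int(1-\sfd(x,\cdot)/r)^+\dd\mm^x_r=1$. Likewise, let $\LL_k$ be the multiple of Lebesgue measure on $\R^k$ for which $\int(1-|\xi|)^+\dd\LL_k=1$. The set $\Tan(X,\sfd,\mm,x)$ consists of the pointed measured Gromov-Hausdorff limits of $(X,\sfd/r,\mm^x_r,x)$ along sequences $r\downarrow0$.

We use the description of this convergence by approximating maps \cite{GMS}. Thus, to show that $(\R^k,\sfd_E,\LL_k,0)$ is the only tangent at $x$, it is enough to find Borel maps $v_r:X\to\R^k$ with $v_r(x)=0$ such that for every $R>0$, as $r\downarrow0$,
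\begin{itemize}
\item[(a)] $\big||v_r(y)-v_r(z)|-\sfd(y,z)/r\big|\to0$ uniformly for $y,z\in B_{Rr}(x)$;
\item[(b)] $(v_r)_\sharp(\mm^x_r\llcorner B_{Rr}(x))\to\LL_k\llcorner B_R(0)$ weakly;
\item[(c)] for each $\vare>0$, the $\vare$-neighbourhood of $v_r(B_{Rr}(x))$ eventually contains $B_R(0)$.
\end{itemize}
Here (c) follows from (b). Indeed, cover $B_R(0)$ by finitely many balls of radius $\vare/2$ centred in it; by (b), each of them eventually meets $v_r(B_{Rr}(x))$.

\subsection{Sobolev calculus}

We refer to \cite{AGS,G15} for this subsection. The Cheeger energy defines a strongly local Dirichlet form on $L^2=L^2(X,\mm)$, with domain $W^{1,2}$. Its carr\'e du champ $\Gamma(f,g)$ plays the role of $\langle\nabla f,\nabla g\rangle$: it is symmetric and bilinear, and $\Gamma(f):=\Gamma(f,f)\ge0$. By locality it is defined $\mm$-a.e.\ for locally Lipschitz functions, and $\Gamma(f)\le L^2$ on any open set where $f$ is $L$-Lipschitz. Lipschitz functions with bounded support belong to $W^{1,2}$, and multiplication by a bounded Lipschitz function preserves $W^{1,2}$. The Laplacian is the self-adjoint operator on $L^2$ given by
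\[
\int\Gamma(u,f)\dd\mm=-\int f\,\Delta u\dd\mm,\qquad u\in{\rm D}(\Delta),\ f\in W^{1,2}.
\]

For a Lipschitz map $v=(v_1,\dots,v_k)$ we write $\Gamma(v,f)$ for the vector with entries $\Gamma(v_i,f)$, and $G_v$ for the Gram matrix with entries $\Gamma(v_i,v_j)$. The Leibniz rule, the chain rule and the Cauchy-Schwarz inequality hold $\mm$-a.e. In particular, for smooth $\varphi:\R^k\to\R$,
\begin{equation}\label{eq:calc}
\Gamma(v,\varphi\circ v)=G_v\,(\nabla\varphi)\circ v,\qquad\quad|\Gamma(v,f)|^2\le\|G_v\|\,\Gamma(f).
\end{equation}

\subsection{Lower Ricci curvature bounds}

The space $X$ is proper and geodesic, so it has no isolated points. It satisfies the \emph{doubling inequality}
\begin{equation}\label{eq:doub}
\mm(B_{2r}(x))\le\Big(2\cosh\big(r\sqrt{|K|/N}\big)\Big)^N\,\mm(B_r(x)),\qquad x\in X,\ r>0.
\end{equation}
This is the Brunn-Minkowski inequality of \cite{BS}, applied to the midpoints between a ball and a concentric ball of vanishing radius. Hence the Lebesgue differentiation theorem holds \cite{Hei}, and for $0<\eta<1$ there is $c_\eta=c(\eta,K,N)>0$ such that
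\begin{equation}\label{eq:subball}
\mm(B_{\eta r}(y))\ge c_\eta\,\mm(B_{2r}(x)),\qquad y\in B_r(x),\ 0<r\le1.
\end{equation}
We also have the \emph{Poincar\'e inequality} (\cite{Raj,HK}; see \cite[Lemma 2.2]{JLZ} for this form). There is $C_P=C_P(K,N)$ such that for every ball $B$ of radius $r\le1$ and every locally Lipschitz $f$,
\begin{equation}\label{eq:poinc}
\fint_B|f-f_B|^2\dd\mm\le C_P\,r^2\fint_B\Gamma(f)\dd\mm .
\end{equation}

\subsection{The heat flow and its kernel}

The heat flow $\Ht_t=e^{t\Delta}$ has a symmetric kernel $p_t(x,y)=p_t^x(y)$, continuous on $X\times X$, with $\int p^x_t\dd\mm=1$ and $p^x_{s+t}=\Ht_sp^x_t$; see \cite{St96} and \cite[Section 2]{JLZ}. It obeys the \emph{Gaussian bounds} \cite[Theorems 1.1 and 1.2]{JLZ}: for $0<\vare<1$ there is $C_\vare=C(\vare,K,N)\ge1$ such that for all $x,y\in X$ and $0<t\le1$,
\begin{equation}\label{eq:gauss}
C_\vare^{-1}\exp\Big(-(1+\vare)\frac{\sfd(x,y)^2}{4t}\Big)\le\mm(B_{\sqrt t}(x))\,p_t(x,y)\le C_\vare\exp\Big(-(1-\vare)\frac{\sfd(x,y)^2}{4t}\Big).
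\end{equation}
These come from the classical arguments based on the parabolic Harnack inequality and the Laplacian comparison, and involve no structure theory.

The last ingredient is the \emph{reverse Poincar\'e inequality}, valid in every $\RCD(K,\infty)$-space (\cite[Section 6]{AGS}, and \cite{AGMR} for infinite measures). For $f\in L^2\cap L^\infty$ and $t>0$,
\begin{equation}\label{eq:RP}
2t\,\Gamma(\Ht_tf)\le e^{2|K|t}\,\Ht_t(f^2)\quad\mm\text{-a.e.},\qquad\quad 2t\,\Lip(\Ht_tf)^2\le e^{2|K|t}\,\|f\|_{L^\infty}^2 .
\end{equation}
In these references the constant is written in terms of $\int_0^te^{2Ks}\dd s$, which is at least $te^{-2|K|t}$.

Taking $f=p^x_{t/2}$ and time $t/2$ in \eqref{eq:RP}, and using \eqref{eq:gauss} and \eqref{eq:doub}, we see that for $t\le1$ the function $p_t^x\in W^{1,2}$ has Lipschitz constant at most $C(K,N)/(\sqrt t\,\mm(B_{\sqrt t}(x)))$. Together with the lower bound in \eqref{eq:gauss}, this gives for every $R\ge1$ a constant $C=C(R,K,N)$ such that, for $0<r\le1$,
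\begin{equation}\label{eq:logp}
\text{on }B_{Rr}(x):\qquad p^x_{r^2}\ge\frac1{C\,\mm(B_{Rr}(x))}\quad\text{ and }\quad\log p^x_{r^2}\ \text{ is }\ \frac Cr\text{-Lipschitz}.
\end{equation}

\begin{remark}
The Heisenberg group is not rectifiable. Nevertheless it is doubling, it satisfies \eqref{eq:poinc} and \eqref{eq:gauss}, and it satisfies \eqref{eq:RP} with $t$ in place of $2t$, see \cite[Section 2 and Theorem 3.1]{BBBC}. So the proof has to exploit the exact constant in \eqref{eq:RP}. It does so only in the next section.
\end{remark}

\section{A Taylor formula via the heat kernel}\label{sec:taylor}

Call a function $u$ \emph{regular} if it is bounded and Lipschitz, $u\in{\rm D}(\Delta)$ and $\Delta u\in L^\infty$. We first put \eqref{eq:RP} in dual form.

\begin{lemma}[Fisher information bound]\label{lem:fisher}
Let $u$ be regular and $0<t\le1$. Then $q(x,y):=\Gamma(u,p^x_t)(y)$ has a jointly measurable version, and
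\[
\int\frac{q(x,y)^2}{p_t(x,y)}\dd\mm(x)\le\frac{e^{2|K|t}}{2t}\,\Gamma(u)(y)\qquad\text{for $\mm$-a.e.\ }y .
\]
\end{lemma}

\begin{proof}
The linear operator $Tg:=\Gamma(u,\Ht_{t/2}g)$ is bounded on $L^2$, because $u$ is Lipschitz. The map $x\mapsto p^x_{t/2}\in L^2$ is continuous, because $\int p^x_{t/2}\,p^{x'}_{t/2}\dd\mm=p_t(x,x')$. So $x\mapsto q(x,\cdot)=Tp^x_{t/2}\in L^2$ is continuous. Thus $q$ has a measurable version, which lies in $L^2(B\times X)$ for every ball $B$.

Fix $B$, and let $f$ be bounded and zero outside $B$. Applying $T$ to the Bochner integral $\Ht_{t/2}f=\int_Bf(x)\,p^x_{t/2}\dd\mm(x)$ gives $\Gamma(u,\Ht_tf)=\int_Bf(x)\,q(x,\cdot)\dd\mm(x)$. By Cauchy-Schwarz and \eqref{eq:RP}, for $\mm$-a.e.\ $y$,
\[
\Big(\int_Bf(x)\,q(x,y)\dd\mm(x)\Big)^2\le\frac{e^{2|K|t}}{2t}\,\Gamma(u)(y)\int_Bf(x)^2\,p_t(x,y)\dd\mm(x).
\]
For $\mm$-a.e.\ $y$ we have $q(\cdot,y)\in L^2(B)$, and this inequality holds for all $f$ in a countable dense subset of $L^2(B)$. Since $p_t(\cdot,y)$ is bounded away from $0$ and $\infty$ on $B$, it then holds for all $f\in L^2(B)$, and we may take $f=q(\cdot,y)/p_t(\cdot,y)$. This gives the claim for the integral over $B$. Now let $B$ increase to $X$.
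\end{proof}

For regular $u$ we measure the error in \eqref{eq:taylorintro} by
\[
D_tu(x):=\int\big|u-u(x)+2t\,\Gamma(u,\log p^x_t)\big|^2\,p^x_t\dd\mm .
\]

\begin{theorem}[Integral Taylor formula]\label{thm:taylor}
For every regular $u$ and $0<t\le1$,
\[
\int D_tu\dd\mm\le4t^2\int|\Delta u|^2\dd\mm+2t\big(e^{2|K|t}-1\big)\int\Gamma(u)\dd\mm .
\]
\end{theorem}

\begin{proof}
Put $\mathcal E:=\int\Gamma(u)\dd\mm$. Expanding the square, we get $\int D_tu\dd\mm=I_1+4t\,I_2+4t^2I_3$, where
\[
I_1=\iint(u(y)-u(x))^2\,p_t(x,y),\qquad I_2=\iint(u(y)-u(x))\,q(x,y),\qquad I_3=\iint\frac{q(x,y)^2}{p_t(x,y)},
\]
and the integrals are with respect to $\mm\otimes\mm$. By the spectral theorem and the inequality $1-e^{-t\lambda}\le t\lambda$,
\[
I_1=2\int u\,(u-\Ht_tu)\dd\mm\le2t\,\mathcal E .
\]
By Lemma \ref{lem:fisher},
\[
4t^2I_3\le2t\,e^{2|K|t}\,\mathcal E .
\]
In particular $I_2$ converges absolutely, by Cauchy-Schwarz. To compute it, fix $x$ and test $\Delta u$ against $(u-u(x))\,p^x_t\in W^{1,2}$. This gives
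\[
\int(u-u(x))\,\Gamma(u,p^x_t)\dd\mm=u(x)\,\Ht_t\Delta u(x)-\int\big(u\Delta u+\Gamma(u)\big)\,p^x_t\dd\mm .
\]
Integrate in $x$. The last term contributes $\int(u\Delta u+\Gamma(u))\dd\mm=0$. Hence, by the spectral theorem and the inequality $-\lambda e^{-t\lambda}\le-\lambda+t\lambda^2$ for $\lambda\ge0$,
\[
I_2=\int u\,\Ht_t\Delta u\dd\mm\le-\mathcal E+t\int|\Delta u|^2\dd\mm .
\]
Adding the three estimates proves the theorem.
\end{proof}

We call a radius \emph{dyadic} if it equals $2^{-n}$ for some $n\in\N$.

\begin{corollary}[Pointwise Taylor formula]\label{cor:taylor}
Let $u$ be regular. For $\mm$-a.e.\ $x$ the following holds: for every $R\ge1$, as $r\to0$ through dyadic radii,
\begin{equation}\label{eq:taylor}
\fint_{B_{Rr}(x)}\big|u-u(x)+2r^2\,\Gamma(u,\log p^x_{r^2})\big|^2\dd\mm=o(r^2).
\end{equation}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:taylor} we have $\int r^{-2}D_{r^2}u\dd\mm=O(r^2)$, which is summable over dyadic $r$. So $r^{-2}D_{r^2}u(x)\to0$ for $\mm$-a.e.\ $x$. Now use the lower bound in \eqref{eq:logp}.
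\end{proof}

\section{Construction of the charts}\label{sec:charts}

For $g\in L^2\cap L^\infty$ and $s>0$, the function $M_sg:=\Ht_s\big(\frac1s\int_0^s\Ht_\tau g\dd\tau\big)$ is regular: it is bounded, it is Lipschitz by \eqref{eq:RP}, and its Laplacian is $(\Ht_{2s}g-\Ht_sg)/s$. The operator $M_s$ is bounded from $L^2$ to $W^{1,2}$, and $M_sf\to f$ in $W^{1,2}$ as $s\to0$ for every $f\in W^{1,2}$. Taking $s$ rational and $g$ in a countable $L^2$-dense set, we obtain a countable family $\FF$ of regular functions which is dense in $W^{1,2}$.

Fix Borel representatives of the functions $\Gamma(f,g)$, for $f,g\in\FF$. Fix a Borel set $X_0$ of full measure such that every $x\in X_0$ is a Lebesgue point of all these functions and satisfies \eqref{eq:taylor} for all members of $\FF$. For $x\in X_0$ and $u=(u_1,\dots,u_k)\in\FF^k$, the matrix $G_u(x)$ is symmetric and positive semidefinite. When it is invertible we define the \emph{normalization of $u$ at $x$} by
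\begin{equation}\label{eq:v}
v:=G_u(x)^{-1/2}\,(u-u(x)):X\to\R^k .
\end{equation}
This map is Lipschitz, $v(x)=0$, and $\Delta v$ is bounded. (Additive constants are ignored in $\Delta v$; we integrate by parts only against functions with bounded support.) Since $G_v$ is bounded and $x$ is a Lebesgue point,
\begin{equation}\label{eq:leb}
\lim_{r\to0}\fint_{B_r(x)}\|G_v-I\|^2\dd\mm=0 .
\end{equation}

We need to know that $k$ cannot be arbitrarily large. A rough bound is enough, as the inequality $k\le N$ will come out at the end.

\begin{lemma}\label{lem:dim}
If $x\in X_0$, $u\in\FF^k$ and $\det G_u(x)>0$, then $k\le C(K,N)$.
\end{lemma}

\begin{proof}
Let $v$ be as in \eqref{eq:v}, let $B=B_r(x)$ with $r\le1$, and let $\psi=(1-\sfd(x,\cdot)/r)^+$. By doubling, $\psi_B\ge c=c(K,N)>0$. Test $\Delta v_i$ against $\psi\,(v_i-(v_i)_B)$ and sum over $i$. Using \eqref{eq:poinc} and \eqref{eq:calc} we get
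\begin{align*}
\fint_B\psi\,\tr G_v\dd\mm&=-\fint_B(v-v_B)\cdot\Gamma(v,\psi)\dd\mm-\fint_B\psi\,(v-v_B)\cdot\Delta v\dd\mm\\
&\le\Big(C_P\fint_B\tr G_v\dd\mm\Big)^{1/2}\Big(\fint_B\|G_v\|\dd\mm\Big)^{1/2}+O(r).
\end{align*}
Letting $r\to0$ and using \eqref{eq:leb} gives $ck\le\sqrt{C_Pk}$.
\end{proof}

For $k\ge0$ and $u\in\FF^k$, consider the Borel set on which $u$ is a maximal independent family:
\[
E_u:=\big\{x\in X_0:\ \det G_u(x)>0,\ \text{ and }\det G_{(u,f)}(x)=0\text{ for all }f\in\FF\big\}.
\]
We allow the empty family, viewed as the map to $\R^0$, with $\det G_u=1$. Let $Z_u$ be the set of points of $E_u$ at which $E_u$ has density one.

\begin{proposition}\label{prop:charts}
The countably many sets $Z_u$ cover $\mm$-almost all of $X$. If $x\in Z_u$ and $v$ is the normalization of $u$ at $x$, then for every locally Lipschitz $f$,
\begin{equation}\label{eq:parseval}
\Gamma(f)=\Gamma(v,f)\cdot G_v^{-1}\,\Gamma(v,f)\qquad\mm\text{-a.e.\ on }E_u .
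\end{equation}
\end{proposition}

\begin{proof}
Given $x\in X_0$, Lemma \ref{lem:dim} provides a longest tuple $u$ with $\det G_u(x)>0$, and then $x\in E_u$. Since $\mm(E_u\setminus Z_u)=0$, the first assertion follows.

The right hand side of \eqref{eq:parseval} does not change under invertible affine transformations of $v$, so we may replace $v$ by $u$. For $f\in\FF$ the identity follows from the definition of $E_u$ and the formula
\[
\det G_{(u,f)}=\big(\Gamma(f)-\Gamma(u,f)\cdot G_u^{-1}\,\Gamma(u,f)\big)\,\det G_u .
\]
For $f\in W^{1,2}$, choose $f_n\in\FF$ with $\Gamma(f_n-f)\to0$ $\mm$-a.e.\ and pass to the limit pointwise. A locally Lipschitz function agrees on any given ball with a function in $W^{1,2}$, so the general case follows by locality.
\end{proof}

\section{Recovering the distance from the charts}\label{sec:dist}

We now combine the Taylor formula with \eqref{eq:parseval}. Together they show that the heat kernel is asymptotically a Gaussian function of the chart.

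\begin{theorem}\label{thm:dist}
Let $u\in\FF^k$ and $x\in Z_u$, and let $v$ be the normalization of $u$ at $x$. Then
\[
\lim_{y\to x}\frac{|v(y)|}{\sfd(x,y)}=1 .
\]
In particular $k\ge1$, since $x$ is not isolated.
\end{theorem}

\begin{proof}
Fix $R\ge1$. For small dyadic $r$ put $B:=B_{2Rr}(x)$, $p:=p^x_{r^2}$ and
\[
w:=|v|^2+4r^2\log\frac{p}{p(x)} .
\]
Below, $o(\cdot)$ refers to $r\to0$ with $R$ fixed, and the constants $C$ may depend on $K,N,u,x,R$ but not on $r$. The function $w$ is locally Lipschitz and $w(x)=0$. On $B$ we have $|v|\le Cr$, so by \eqref{eq:logp}
\begin{equation}\label{eq:wlip}
w\ \text{ is $Cr$-Lipschitz on }B .
\end{equation}

\medskip
CLAIM 1: \emph{$\fint_B\Gamma(w)\dd\mm=o(r^2)$.}

By the chain rule,
\[
\tfrac12\,\Gamma(v,w)=(G_v-I)\,v+\big[\,v+2r^2\,\Gamma(v,\log p)\,\big].
\]
The first term has mean square $o(r^2)$ on $B$, by \eqref{eq:leb}. The second equals $G_u(x)^{-1/2}[u-u(x)+2r^2\,\Gamma(u,\log p)]$, so it has mean square $o(r^2)$ on $B$ by \eqref{eq:taylor}. Let $S:=E_u\cap\{\|G_v-I\|\le1/2\}$. By \eqref{eq:parseval} we have $\Gamma(w)\le2\,|\Gamma(v,w)|^2$ $\mm$-a.e.\ on $S$. By \eqref{eq:leb} and the definition of $Z_u$, the set $S$ has density one at $x$. Using \eqref{eq:wlip} on $B\setminus S$, we obtain
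\[
\fint_B\Gamma(w)\dd\mm\le2\fint_B|\Gamma(v,w)|^2\dd\mm+Cr^2\,\frac{\mm(B\setminus S)}{\mm(B)}=o(r^2).
\]

\medskip
CLAIM 2: \emph{$\sup_{B_{Rr}(x)}|w|=o(r^2)$.}

Claim 1 and the Poincar\'e inequality give $\fint_B|w-w_B|\dd\mm=o(r^2)$. Let $0<\eta<1$ and $y\in B_{Rr}(x)$. Averaging over $B_{\eta Rr}(y)\subset B$, and using \eqref{eq:wlip} and \eqref{eq:subball}, we get
\[
|w(y)-w_B|\le C\eta r^2+c_\eta^{-1}\fint_B|w-w_B|\dd\mm ,
\]
with $C$ independent of $\eta$ and $y$. As $\eta$ is arbitrary, $\sup_{B_{Rr}(x)}|w-w_B|=o(r^2)$. The claim follows because $w(x)=0$.

\medskip
CONCLUSION. Let $0<\vare<1$. The Gaussian bounds \eqref{eq:gauss}, applied at $y$ and at $x$, give
\[
\Big|\,\sfd(x,y)^2+4r^2\log\frac{p(y)}{p(x)}\Big|\le\vare\,\sfd(x,y)^2+8r^2\log C_\vare .
\]
Combining this with Claim 2 we find, uniformly for $y\in B_{Rr}(x)$,
\[
\big|\,|v(y)|^2-\sfd(x,y)^2\big|\le\vare\,\sfd(x,y)^2+8r^2\log C_\vare+o(r^2).
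\]
For $y\ne x$ close to $x$, use the dyadic radius with $Rr/2\le\sfd(x,y)<Rr$. This yields
\[
\limsup_{y\to x}\Big|\frac{|v(y)|^2}{\sfd(x,y)^2}-1\Big|\le\vare+\frac{32\log C_\vare}{R^2}.
\]
The constant $C_\vare$ does not depend on $R$. Let $R\to\infty$ and then $\vare\to0$.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\subsection{Rectifiability}\label{ss:rect}

Fix $u\in\FF^k$ with $k\ge1$. For $\vare>0$, an integer $j\ge1$ and a $k\times k$ matrix $A$ with rational entries, let $F(A,\vare,j)$ be the set of $x\in X$ such that
\begin{equation}\label{eq:F}
(1+\vare)^{-1}\,\sfd(x,y)\le|Au(y)-Au(x)|\le(1+\vare)\,\sfd(x,y)\qquad\text{for all }y\in B_{1/j}(x).
\end{equation}
This set is closed. Since $u$ is Lipschitz, Theorem \ref{thm:dist} shows that for every $x\in Z_u$ and $\vare>0$,
\begin{equation}\label{eq:inF}
x\in\bigcup_jF(A,\vare,j)\quad\text{ whenever $A$ is close enough to $G_u(x)^{-1/2}$.}
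\end{equation}

\begin{theorem}[Rectifiability of $Z_u$]\label{thm:Zrect}
For every $\vare>0$, the set $Z_u$ is covered by countably many compact sets which are $(1+\vare)$-biLipschitz to compact subsets of $\R^k$.
\end{theorem}

\begin{proof}
By \eqref{eq:inF}, the countably many sets $F(A,\vare,j)$ cover $Z_u$. Write each of them as a countable union of compact sets of diameter less than $1/j$. On each piece the map $Au$ is $(1+\vare)$-biLipschitz, by \eqref{eq:F}.
\end{proof}

\subsection{Uniqueness of tangent cones}

\begin{theorem}[Tangents on $Z_u$]\label{thm:Ztan}
Let $u\in\FF^k$. For $\mm$-a.e.\ $x\in Z_u$,
\[
\Tan(X,\sfd,\mm,x)=\big\{(\R^k,\sfd_E,\LL_k,0)\big\}.
\]
If $\mm(Z_u)>0$, then $k\le N$.
\end{theorem}

\begin{proof}
Almost every $x\in Z_u$ is a density point of each of the sets $F(A,\vare,j)$, with $\vare$ rational, that contain it. Fix such an $x$, let $v$ be the normalization of $u$ at $x$, and put $v_r:=v/r$. We check conditions (a) and (b) of Section \ref{ss:tan}. The radii need no longer be dyadic.

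\smallskip
(a) Let $\vare\in(0,1)$ be rational. By \eqref{eq:inF} we can choose $F=F(A,\vare,j)$ containing $x$, with $\|A-G_u(x)^{-1/2}\|\Lip(u)\le\vare$. Since $F$ has density one at $x$, \eqref{eq:subball} shows that for all small $s<1/(3j)$ and all $y\in B_s(x)$ there is a point $y'\in F\cap B_{\vare s}(y)$. For $z\in B_s(x)$, inequality \eqref{eq:F} at $y'$ gives
\[
\big|\,|v(y')-v(z)|-\sfd(y',z)\big|\le2\vare\,\sfd(y',z)\le6\vare s .
\]
Therefore $\big||v(y)-v(z)|-\sfd(y,z)\big|\le(7+\Lip(v))\,\vare s$. Taking $s=Rr$ proves (a), as $\vare$ is arbitrary.

\smallskip
(b) By Theorem \ref{thm:dist} there is a ball $U$ centred at $x$ on which $|v|\ge\sfd(x,\cdot)/2$. Let $\nu_r:=(v_r)_\sharp(\mm^x_r\llcorner U)$. For every $R>0$ we have $U\cap\{|v_r|<R\}\subset B_{2Rr}(x)$, and $\mm^x_r(B_{2Rr}(x))$ stays bounded as $r\to0$, by doubling. So the measures $\nu_r$ are locally uniformly bounded.

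Let $\varphi\in C^\infty_c(B_R(0))$, and let $\varphi_r$ equal $\varphi\circ v_r$ on $U$ and zero elsewhere. For small $r$ this is a Lipschitz function vanishing outside $B_{2Rr}(x)$. By \eqref{eq:calc}, $r\,\Gamma(v,\varphi_r)=G_v\,(\nabla\varphi)\circ v_r$ on $U$. Integrating by parts,
\[
\int_{\R^k}\nabla\varphi\dd\nu_r=\int_{B_{2Rr}(x)}(I-G_v)\,(\nabla\varphi)\circ v_r\dd\mm^x_r-r\int_{B_{2Rr}(x)}\varphi_r\,\Delta v\dd\mm^x_r .
\]
The right hand side tends to $0$, by \eqref{eq:leb} and the boundedness of $\Delta v$. Hence every locally weak limit of $\nu_r$ along a sequence $r\downarrow0$ has zero distributional gradient, and so is a multiple of $\LL_k$. By Theorem \ref{thm:dist},
\begin{equation}\label{eq:radial}
|v_r|-\sfd(x,\cdot)/r\to0\quad\text{uniformly on }B_{2Rr}(x),\text{ for every }R .
\end{equation}
With the definition of $\mm^x_r$, this gives $\int(1-|\xi|)^+\dd\nu_r\to1$. So the multiple is one, and $\nu_r\to\LL_k$ locally weakly. By \eqref{eq:radial} again, for each $\delta>0$ and all small $r$,
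\[
U\cap\{|v_r|<R-\delta\}\subset B_{Rr}(x)\subset U\cap\{|v_r|<R+\delta\}.
\]
Since spheres are $\LL_k$-negligible, (b) follows.

\smallskip
Finally, comparing total masses in (b) for $R=2$ and $R=1$ gives $\mm(B_{2r}(x))/\mm(B_r(x))\to2^k$. By \eqref{eq:doub} this limit is at most $2^N$.
\end{proof}

\subsection{Identification of the strata}

\begin{proof}[Proof of Theorem \ref{thm:Ak}, Theorem \ref{thm:rect} and Corollary \ref{cor:tan}]
Let $Z^k:=\bigcup_{u\in\FF^k}Z_u$. These sets are $\mm$-measurable, and they cover $\mm$-almost all of $X$ by Proposition \ref{prop:charts}. The set $Z^0$ is empty by Theorem \ref{thm:dist}. By Theorem \ref{thm:Ztan}, $Z^k$ is negligible for $k>N$, and $\R^k$ is the only tangent at $\mm$-a.e.\ point of $Z^k$. This proves Corollary \ref{cor:tan}.

A point whose only tangent is $\R^l$ belongs to $A_k$ exactly when $l=k$. So $A_k$ and $Z^k$ differ by a negligible set. This gives the measurability of $A_k$, the covering property and assertion (1) of Theorem \ref{thm:Ak}. Assertion (2) is Theorem \ref{thm:Zrect} applied to each $u\in\FF^k$. Taking the union over $1\le k\le N$ gives Theorem \ref{thm:rect}.
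\end{proof}

\begin{thebibliography}{99}

\bibitem{AGMR} {\sc L.~Ambrosio, N.~Gigli, A.~Mondino and T.~Rajala}, {\em Riemannian Ricci curvature lower bounds in metric measure spaces with $\sigma$-finite measure}, Trans. Amer. Math. Soc. 367 (2015), 4661--4701.

\bibitem{AGS} {\sc L.~Ambrosio, N.~Gigli and G.~Savar\'e}, {\em Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J. 163 (2014), 1405--1490.

\bibitem{AH} {\sc L.~Ambrosio and S.~Honda}, {\em New stability results for sequences of metric measure spaces with uniform Ricci bounds from below}, in Measure Theory in Non-Smooth Spaces, De Gruyter, 2017; arXiv:1605.07908.

\bibitem{AHPT} {\sc L.~Ambrosio, S.~Honda, J.~Portegies and D.~Tewodrose}, {\em Embedding of $\RCD^*(K,N)$ spaces in $L^2$ via eigenfunctions}, J. Funct. Anal. 280 (2021), 108968.

\bibitem{BS} {\sc K.~Bacher and K.-T.~Sturm}, {\em Localization and tensorization properties of the curvature-dimension condition for metric measure spaces}, J. Funct. Anal. 259 (2010), 28--56.

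\bibitem{BBBC} {\sc D.~Bakry, F.~Baudoin, M.~Bonnefont and D.~Chafa\"{\i}}, {\em On gradient bounds for the heat kernel on the Heisenberg group}, J. Funct. Anal. 255 (2008), 1905--1938; arXiv:0710.3139.

\bibitem{BGL} {\sc D.~Bakry, I.~Gentil and M.~Ledoux}, {\em Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{Bam1} {\sc R.~Bamler}, {\em Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.

\bibitem{Bam2} {\sc R.~Bamler}, {\em Structure theory of non-collapsed limits of Ricci flows}, arXiv:2009.03243.

\bibitem{BB} {\sc F.~Baudoin and M.~Bonnefont}, {\em Reverse Poincar\'e inequalities, isoperimetry, and Riesz transforms in Carnot groups}, arXiv:1504.00603.

\bibitem{BPS} {\sc E.~Bru\`e, E.~Pasqualetto and D.~Semola}, {\em Rectifiability of $\RCD(K,N)$ spaces via $\delta$-splitting maps}, Ann. Fenn. Math. 46 (2021), 465--482; arXiv:2001.07911.

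\bibitem{CT} {\sc G.~Carron and D.~Tewodrose}, {\em A rigidity result for metric measure spaces with Euclidean heat kernel}, arXiv:1912.10759.

\bibitem{Ch} {\sc J.~Cheeger}, {\em Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. 9 (1999), 428--517.

\bibitem{CC97} {\sc J.~Cheeger and T.~Colding}, {\em On the structure of spaces with Ricci curvature bounded below I}, J. Differential Geom. 46 (1997), 406--480.

\bibitem{CC00} {\sc J.~Cheeger and T.~Colding}, {\em On the structure of spaces with Ricci curvature bounded below III}, J. Differential Geom. 54 (2000), 37--74.

\bibitem{CK} {\sc B.~Chow and R.~Koirala}, {\em The Fisher metric of the Ricci flow heat kernel}, arXiv:2608.14478.

\bibitem{EKS} {\sc M.~Erbar, K.~Kuwada and K.-T.~Sturm}, {\em On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces}, Invent. Math. 201 (2015), 993--1071.

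\bibitem{G13} {\sc N.~Gigli}, {\em The splitting theorem in non-smooth context}, arXiv:1302.5555.

\bibitem{G15} {\sc N.~Gigli}, {\em On the differential structure of metric measure spaces and applications}, Mem. Amer. Math. Soc. 236 (2015), no.~1113.

\bibitem{G18} {\sc N.~Gigli}, {\em Nonsmooth differential geometry: an approach tailored for spaces with Ricci curvature bounded from below}, Mem. Amer. Math. Soc. 251 (2018), no.~1196.

\bibitem{GMR} {\sc N.~Gigli, A.~Mondino and T.~Rajala}, {\em Euclidean spaces as weak tangents of infinitesimally Hilbertian metric measure spaces with Ricci curvature bounded below}, J. Reine Angew. Math. 705 (2015), 233--244.

\bibitem{GMS} {\sc N.~Gigli, A.~Mondino and G.~Savar\'e}, {\em Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows}, Proc. London Math. Soc. 111 (2015), 1071--1129.

\bibitem{HK} {\sc P.~Haj\l asz and P.~Koskela}, {\em Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. 145 (2000), no.~688.

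\bibitem{Hei} {\sc J.~Heinonen}, {\em Lectures on Analysis on Metric Spaces}, Springer, 2001.

\bibitem{HS} {\sc S.~Honda and Y.~Sire}, {\em Sobolev mappings between RCD spaces and applications to harmonic maps: a heat kernel approach}, arXiv:2105.08578.

\bibitem{JLZ} {\sc R.~Jiang, H.~Li and H.~Zhang}, {\em Heat kernel bounds on metric measure spaces and some applications}, Potential Anal. 44 (2016), 601--627; arXiv:1407.5289.

\bibitem{Kir} {\sc B.~Kirchheim}, {\em Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. 121 (1994), 113--123.

\bibitem{Li} {\sc S.~Li}, {\em The measure contraction property and rectifiability}, arXiv:2610.39083.

\bibitem{LV} {\sc J.~Lott and C.~Villani}, {\em Ricci curvature for metric-measure spaces via optimal transport}, Ann. of Math. 169 (2009), 903--991.

\bibitem{MMR} {\sc M.~Magnabosco, A.~Mondino and T.~Rossi}, {\em On the rectifiability of $\CD(K,N)$ and $\MCP(K,N)$ spaces with unique tangents}, arXiv:2505.01151.

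\bibitem{MN} {\sc A.~Mondino and A.~Naber}, {\em Structure theory of metric measure spaces with lower Ricci curvature bounds}, J. Eur. Math. Soc. 21 (2019), 1809--1854; arXiv:1405.2222.

\bibitem{Raj} {\sc T.~Rajala}, {\em Local Poincar\'e inequalities from stable curvature conditions on metric spaces}, Calc. Var. Partial Differential Equations 44 (2012), 477--494.

\bibitem{St96} {\sc K.-T.~Sturm}, {\em Analysis on local Dirichlet spaces III. The parabolic Harnack inequality}, J. Math. Pures Appl. 75 (1996), 273--297.

\bibitem{St06} {\sc K.-T.~Sturm}, {\em On the geometry of metric measure spaces I, II}, Acta Math. 196 (2006), 65--131 and 133--177.

\bibitem{Var} {\sc S.~R.~S.~Varadhan}, {\em On the behavior of the fundamental solution of the heat equation with variable coefficients}, Comm. Pure Appl. Math. 20 (1967), 431--455.

\end{thebibliography}

\end{document}
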